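\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\begin{frontmatter}

\title{A short proof of the amplitude approximation for SPDEs driven by
cylindrical $\alpha$-stable L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the approximation theorem of Yuan and Bl\"omker for SPDEs
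with a cubic nonlinearity and multiplicative $\alpha$-stable noise near a change of
stability. One inequality, derived from It\^o's formula, is applied to the solution,
to its stable part, and to the error in its dominant part.

The original statement needs two corrections, both forced by counterexamples. For
noise with independent coordinates, the Hilbert--Schmidt norm in the hypotheses must
be strengthened. Also, the error in the stable modes has order $\ep^{1+2/\alpha}$,
rather than almost $\ep^{3}$. In the corrected setting we prove the original estimate
for the dominant modes with a better rate, and the original estimate for the stable
modes for exactly those parameters for which it is true.
\end{abstract}

\end{frontmatter}

\section{Introduction}

When a dissipative system on a bounded domain is about to lose stability, finitely
many modes evolve slowly and the others are strongly damped. An amplitude equation is
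a closed equation for the slow modes. For additive Wiener noise this reduction is
justified in \cite{BH,B07,BM}, and moment bounds for the error were recently obtained
by Blessing Neam\c{t}u and Bl\"omker \cite{BB}. General multiplicative Wiener noise
was treated by Fu and Bl\"omker \cite{FB}, and to higher order by Qu and Gao \cite{QG}.

Yuan and Bl\"omker \cite{YB} carried the method of \cite{FB} over to the equation
\begin{equation}\label{spde}
du(t)=[\cA u(t)+\ep^{2}\cL u(t)+\cF(u(t))]\,dt+\ep^{2/\alpha}G(u(t-))\,dL^{\alpha}(t).
\end{equation}
Here $\cA\le0$ has a finite-dimensional kernel, $\cF$ is cubic, $G(0)=0$, and
$L^\alpha$ is a cylindrical stable process of index $\alpha\in(1,2)$. Let $\cR_c$ and
$\cR_s$ be the dominant and stable parts of the approximation error on the slow time
scale; see \eqref{err}. Their main result\footnote{All references to \cite{YB} are to
the arXiv version. We have not compared it with the journal version.}
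\cite[Theorem 3.1]{YB} asserts that, for $p\in(0,\alpha)$, $T_0>0$,
$\kappa\in(0,\frac2{19})$ and $\|u(0)\|_\theta\le\ep^{1-\kappa/2}$,
\begin{align}
\lim_{\ep\to0}\PP\big(\|\cR_c\|_{L^\infty([0,T_0];\cH^\theta)}\ge\ep^{2-19\kappa}\big)&=0,\label{YBc}\\
\lim_{\ep\to0}\PP\big(\|\cR_s\|_{L^p([0,T_0];\cH^\theta)}\ge\ep^{3-7\kappa}\big)&=0.\label{YBs}
\end{align}

Our purpose is to give a simple proof of this theorem. It cannot be proved exactly as
printed, for two reasons.

First, the noise in \cite{YB} is defined to have independent coordinates, while $G$ is
measured in the Hilbert--Schmidt norm. That norm is the right one for a different
process, the rotationally invariant noise of \cite{KR}. With the literal combination,
\eqref{YBc} can fail even though the solution exists (Proposition \ref{cex2}). One can
keep the noise and change the norm, or keep the norm and change the noise. Our proof
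covers both choices at once.

Second, for either noise, \eqref{YBs} is false in general unless
\begin{equation}\label{range}
7\kappa>2-\frac2\alpha\qquad\text{and}\qquad\frac{13}2\kappa>2-\frac2p
\end{equation}
(Proposition \ref{cex1}). Theorem \ref{main} gives \eqref{YBc} for all parameters and
\eqref{YBs} in the whole range \eqref{range}. It also gives \eqref{YBs} for all
parameters if the number $3$ in the exponent is replaced by $1+2/\alpha$, which is
optimal.

The argument in \cite{YB}, the only earlier one for stable noise that we know, has
twelve lemmas. It expands a residual term by term, bounds the solution of the amplitude
equation, compares the two equations, and finally removes a stopping time. It uses a
maximal inequality for stable integrals, the Burkholder--Davis--Gundy inequality, and a
unitary dilation of the semigroup. We need none of these three tools, no residual
process, and no separate bound for the amplitude equation. Two observations make this
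possible. To show that a process rarely leaves a ball, it suffices to bound its
expectation at the exit time, so martingale terms never have to be estimated. Moreover,
inside the ball the fast linear damping absorbs the cubic coupling, so the solution can
be bounded before any error is estimated. What remains is to apply one inequality for
$(\delta^2+\|x\|^2)^{q/2}$ to three processes.

The ingredients have precedents. The cut-off and the deterministic estimate \eqref{D}
are as in \cite{FB,YB}. Regularized powers of the norm are used for stable noise by
Dong, Xu and Zhang \cite{DXZ}, and for the dominant modes in
\cite[Lemmas 3.8 and 3.9]{YB}. Lyapunov functionals for the rotationally invariant
noise are studied in \cite{BRT}. Cutting the jumps of the integral at the level under
consideration is familiar from tail estimates such as those in \cite{KR}. Cubic
dissipation is used to get bounds independent of the initial condition in
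\cite{BH,BB}. In particular, \cite{BB} also begins with an energy estimate, for a cubic
term that is dissipative on the whole space. Here it is dissipative only on $\ker\cA$.

Section 2 contains the assumptions and the basic inequality. The theorem is stated and
proved in Section 3. Section 4 gives an application and the counterexamples, and
Section 5 concludes.

\section{Assumptions and analysis tools}

Let $\cH$ be a separable Hilbert space with orthonormal basis $(e_k)_{k\ge1}$.

\medskip\noindent\textbf{(A1)} (Linear operator $\cA$). The operator $\cA$ is
self-adjoint with $\cA e_k=-\lambda_ke_k$, where
$0=\lambda_1=\dots=\lambda_n<\lambda_{n+1}\le\lambda_{n+2}\le\dots$ and
$\lambda_k\to\infty$.

\medskip
Put $\lambda:=\lambda_{n+1}$ and $\cN:=\ker\cA$. Let $\cP_c$ be the orthogonal
projection onto $\cN$, let $\cP_s:=I-\cP_c$, and write $\cF_c:=\cP_c\cF$, and so on.
The space $\cH^\theta$ has the norm
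$\|\sum_k x_ke_k\|_\theta^2=\sum_k(1+\lambda_k)^{2\theta}x_k^2$. We fix
$\theta\in\mathbb R$ and $\sigma\in[0,1)$. \emph{From now on $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ refer to $\cH^\theta$.} On $\cN$ they agree with the norm
and scalar product of $\cH$. Comparing coefficients gives
\begin{equation}\label{semi}
\|e^{t\cA}\cP_sx\|\le Ct^{-\sigma}e^{-\lambda t/2}\|x\|_{\theta-\sigma},\qquad t>0.
\end{equation}

\noindent\textbf{(A2)} (Operator $\cL$). The map
$\cL:\cH^\theta\to\cH^{\theta-\sigma}$ is linear and bounded.

\medskip\noindent\textbf{(A3)} (Nonlinearity $\cF$). We have $\cF(x)=\cF(x,x,x)$ for a
bounded trilinear map $(\cH^\theta)^3\to\cH^{\theta-\sigma}$, and there is $C_0>0$ with
\[
\langle\cF_c(x)-\cF_c(y),x-y\rangle\le-C_0\|x-y\|^4,\qquad x,y\in\cN.
\]

We allow two kinds of noise, on a stochastic basis satisfying the usual conditions.
Each comes with a norm $[\Psi]$ for operators $\Psi:\cH\to\cH^\theta$.
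\begin{enumerate}
\item[(I)] \emph{Independent coordinates.} Here $L^\alpha=\sum_kL_k^\alpha e_k$ with
independent L\'evy processes such that $\E e^{i\xi L_k^\alpha(t)}=e^{-t|\xi|^\alpha}$.
We put $[\Psi]:=(\sum_k\|\Psi e_k\|^\alpha)^{1/\alpha}$.
\item[(II)] \emph{Rotationally invariant noise.} Here $L^\alpha$ is the cylindrical
L\'evy process with characteristic function $\exp(-t\|\xi\|_0^\alpha)$, $\xi\in\cH$.
We put $[\Psi]:=(\sum_k\|\Psi e_k\|^2)^{1/2}$, the Hilbert--Schmidt norm.
\end{enumerate}

\noindent\textbf{(A4)} (Operator $G$). The map $G$ is measurable from $\cH^\theta$ to
the operators with $[\Psi]<\infty$. There are a linear map $G'(0)$ and constants
$l,r>0$ such that, for $\|x\|\le r$,
\[
[G'(0)x]\le l\|x\|,\qquad [G(x)-G'(0)x]\le l\|x\|^2 .
\]

\begin{remark}\label{compare}
Apart from the choice of $[\,\cdot\,]$, these assumptions are weaker than those of
\cite{YB}. Our (A4) follows by Taylor's formula from the bounds on $G'$ and $G''$
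assumed there, read in the norm $[\,\cdot\,]$. The inequality in (A3) is the case $w=0$
of their condition
\begin{equation}\label{three}
\langle\cF_c(x+y+w)-\cF_c(y),x\rangle\le-C_0\|x\|^4+C_1\|w\|^4+C_2\|w\|^2\|y\|^2,
\qquad x,y,w\in\cN.
\end{equation}
(It is printed with $\cF_c(x,y,w)$, which cannot hold for $y=w=0\neq x$. The form
\eqref{three} is the one used in their Lemma 3.9.) We do not need their assumption
(A5), or that $\cL$ commutes with $\cP_c$.
\end{remark}

We use only the following facts about stochastic integrals. If $\Psi$ is predictable
and $[\Psi]$ is bounded, then $\int\Psi\,dL^\alpha$ is a purely discontinuous local
martingale. Its jump measure has compensator $\nu_{\Psi(t)}(dz)\,dt$, where $\nu_\Psi$
is the L\'evy measure of $\Psi L^\alpha(1)$ for a fixed operator $\Psi$. For measurable
$g\ge0$,
\begin{equation}\label{levy}
\int g(\|z\|)\,\nu_\Psi(dz)\le C_\alpha[\Psi]^\alpha\int_0^\infty g(y)\,\frac{dy}{y^{1+\alpha}}.
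\end{equation}
In case (I) this is the L\'evy--It\^o decomposition: $\nu_\Psi$ is the sum over $k$ of
the images of $c_\alpha|y|^{-1-\alpha}dy$ under $y\mapsto y\Psi e_k$, and a change of
variables gives \eqref{levy} with equality. For case (II) see \cite[Lemma 1]{KR} and
\cite[Sections 2--4]{BRT}.

\begin{definition}
A \emph{local mild solution} of \eqref{spde} is an adapted c\`adl\`ag process $u$ in
$\cH^\theta$, defined before a stopping time $\tau_{ex}>0$, such that
\[
u(t)=e^{t\cA}u(0)+\int_0^te^{(t-s)\cA}\big(\ep^2\cL u+\cF(u)\big)\,ds
+\ep^{2/\alpha}\int_0^te^{(t-s)\cA}G(u(s-))\,dL^\alpha(s),
\]
and $\|u(t)\|\to\infty$ as $t\uparrow\tau_{ex}$ whenever $\tau_{ex}<\infty$.
\end{definition}

As in \cite{YB}, the solutions to be compared are taken as given. Our only tool is the
following lemma.

\begin{lemma}\label{ito}
Let $\tau$ be a bounded stopping time, and let $X$ be a c\`adl\`ag mild solution in
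$\cH^\theta$ of
\[
dX=(\ep^{-2}\cA X+h)\,dT+\Psi\,dL^\alpha\qquad\text{on }[0,\tau],
\]
where $h$ is progressive and $\cN$-valued and $\Psi$ is predictable. Suppose that
$X(0)$ is bounded, and that $\|X\|$, $\|h\|$ and $[\Psi]$ are bounded by a constant on
$[0,\tau)$. For $\delta>0$ put
\[
V:=(\delta^2+\|X\|^2)^{1/2},\qquad
\Gamma:=\langle X,h\rangle-\lambda\ep^{-2}\|\cP_sX\|^2 .
\]
Then, for all $\gamma\ge0$ and all real $q<\alpha$ with $q\ne0$,
\begin{equation}\label{key}
\frac1q\,\E\big(e^{-\gamma\tau}V(\tau)^q-V(0)^q\big)
\le\E\int_0^\tau e^{-\gamma T}\Big(V^{q-2}\Gamma+CV^{q-\alpha}[\Psi]^\alpha
-\frac\gamma qV^q\Big)\,dT,
\end{equation}
where $C$ depends only on $\alpha$ and $q$.
\end{lemma}

\begin{proof}
Write $V(x)=(\delta^2+\|x\|^2)^{1/2}$ and $\Phi=V^q/q$. The function $V$ is
$1$-Lipschitz, $\Phi'(x)z=V^{q-2}\langle x,z\rangle$, and $\|\Phi''\|\le CV^{q-2}$.
With $y=\|z\|/V(x)$ we claim that
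\[
\Phi(x+z)-\Phi(x)-\Phi'(x)z\le W(x,z):=CV(x)^q\min\{y^2,y^{q\vee1}\}.
\]
For $y\le\frac12$ this is Taylor's formula, since $V$ stays between $\frac12V(x)$ and
$\frac32V(x)$ on the segment from $x$ to $x+z$. For $y>\frac12$ we bound the three
terms separately. The first is at most $(3yV(x))^q/q$ if $q>0$ and is negative if
$q<0$. The other two are at most $V(x)^q/|q|$ and $yV(x)^q$ in absolute value. This
proves the claim. As $q\vee1<\alpha<2$, \eqref{levy} and scaling give
\begin{equation}\label{jump}
\int W(x,z)\,\nu_\Psi(dz)\le CV(x)^{q-\alpha}[\Psi]^\alpha .
\end{equation}

For $N\ge n$ let $\Pi_N$ be the projection onto the span of $e_1,\dots,e_N$. Then
$X_N:=\Pi_NX$ solves the finite-dimensional equation
$dX_N=(\ep^{-2}\cA X_N+h)\,dT+\Pi_N\Psi\,dL^\alpha$, and
\[
\langle X_N,\cA X_N\rangle\le-\lambda\|\cP_sX_N\|^2,\qquad[\Pi_N\Psi]\le[\Psi].
\]
Apply It\^o's formula to $e^{-\gamma T}\Phi(X_N)$ and bound each jump correction by
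$W$. Stop along a localizing sequence for the martingale term and take expectations.
By the compensation formula and \eqref{jump}, we obtain \eqref{key} for $X_N$ at the
localized times. Now remove the localization and then let $N\to\infty$. Both limits
follow from Fatou's lemma for the terminal term, since $\Phi$ is bounded below, and
from bounded convergence for all other terms.
\end{proof}

No bound on $X(\tau)$ is assumed in the lemma. A large jump at an exit time therefore
needs no separate treatment.

\section{Framework and main result}

We pass to the slow time $T=\ep^2t$ and write
\[
u(t)=\ep v(\ep^2t),\qquad a:=\cP_cv,\qquad b:=\cP_sv .
\]
The process $\tilde L^\alpha(T):=\ep^{2/\alpha}L^\alpha(\ep^{-2}T)$ has the same law as
$L^\alpha$. With $G_\ep(x):=\ep^{-1}G(\ep x)$ and $v_-(T):=v(T-)$, equation
\eqref{spde} becomes
\begin{equation}\label{v}
dv=\big(\ep^{-2}\cA v+\cL v+\cF(v)\big)\,dT+G_\ep(v_-)\,d\tilde L^\alpha .
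\end{equation}
Put $f(x):=\cL_cx+\cF_c(x)$. The amplitude equation is the equation in $\cN$
\begin{equation}\label{amp}
d\varphi=f(\varphi)\,dT+\cP_c\big(G'(0)\varphi_-\big)\,d\tilde L^\alpha,
\qquad\varphi(0)=a(0).
\end{equation}
The error $u(\ep^{-2}T)-\ep\varphi(T)$ has the two components
\begin{equation}\label{err}
\cR_c=\ep(a-\varphi),\qquad\cR_s=\ep b .
\end{equation}
Their norms over $[0,T_0]$ are taken to be infinite if $\ep^2\tau_{ex}\le T_0$. We
write $\xi_\ep=O_\PP(r_\ep)$ if
$\lim_{M\to\infty}\limsup_{\ep\to0}\PP(\xi_\ep>Mr_\ep)=0$.

\begin{theorem}\label{main}
Assume \textup{(A1)--(A4)}, with noise \textup{(I)} or \textup{(II)}. Let $T_0>0$,
$p\in(0,\alpha)$ and $\kappa\in[0,1)$. Let $u$ be a local mild solution of
\eqref{spde} with $\|u(0)\|\le\ep^{1-\kappa/2}$ almost surely, and let $\varphi$ solve
\eqref{amp}. Then $\PP(\tau_{ex}>\ep^{-2}T_0)\to1$ as $\ep\to0$, and
\begin{align}
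\|\cR_c\|_{L^\infty([0,T_0];\cH^\theta)}&=O_\PP\big(\ep^{2-3\kappa/2}\big),\label{Rc}\\
\|\cR_s\|_{L^p([0,T_0];\cH^\theta)}
&=O_\PP\big(\ep^{1+2/\alpha}+\ep^{1+2/p-\kappa/2}+\ep^{3-3\kappa/2}\big).\label{Rs}
\end{align}
In particular, for every $\kappa\in(0,\frac2{19})$, \eqref{YBc} holds, and \eqref{YBs}
holds with $\ep^{1+2/\alpha-7\kappa}$ in place of $\ep^{3-7\kappa}$. Under
\eqref{range}, \eqref{YBs} holds as it stands.
\end{theorem}

We prove the theorem at the end of the section, after introducing a cut-off and
applying Lemma \ref{ito} three times.

\begin{definition}
Fix $m\ge1$ and put
\[
\rho:=\ep^{-\kappa/2},\qquad R:=m\rho,\qquad
\tau:=T_0\wedge\inf\{T\ge0:\|v(T)\|>R\}.
\]
\end{definition}

Note that $\|v(0)\|\le\rho$, that $\tau<\ep^2\tau_{ex}$, and that $\ep R^2\to0$ as
$\ep\to0$. In the rest of this section $\ep$ is small enough, depending on $m$. The
constants $C,c>0$ depend on neither $\ep$ nor $m$.

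By (A2) and (A3), for $x,y\in\cN$ and $z\in\cH^\theta$,
\begin{equation}\label{f}
\begin{split}
\langle f(x)-f(y),x-y\rangle&\le C\|x-y\|^2-C_0\|x-y\|^4,\\
\|f(x+z)-f(x)\|&\le C(1+\|x\|^2+\|z\|^2)\|z\| .
\end{split}
\end{equation}
By (A4), on $[0,\tau)$,
\begin{equation}\label{G}
[G_\ep(v)]\le C\|v\|,\qquad[G_\ep(v)-G'(0)v]\le C\ep R^2 .
\end{equation}
The stable part of the drift lies only in $\cH^{\theta-\sigma}$, so we subtract its
contribution. Set
\[
D(T):=\int_0^Te^{\ep^{-2}(T-s)\cA}\cP_s\big(\cL v+\cF(v)\big)\,ds,\qquad Y:=b-D .
\]
By \eqref{semi}, $D$ is continuous on $[0,\tau]$ and satisfies there
\begin{equation}\label{D}
\|D\|\le CR^3\int_0^\infty(\ep^{-2}s)^{-\sigma}e^{-\lambda s/(2\ep^2)}\,ds
\le C\ep^2R^3\le\ep R\le1 .
\end{equation}
In particular $\|Y\|\le2R$ on $[0,\tau)$. By \eqref{v}, $Y(0)=b(0)$ and
\begin{equation}\label{aY}
da=f(v)\,dT+\cP_cG_\ep(v_-)\,d\tilde L^\alpha,\qquad
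dY=\ep^{-2}\cA Y\,dT+\cP_sG_\ep(v_-)\,d\tilde L^\alpha .
\end{equation}

The first application bounds the solution.

\begin{lemma}\label{L1}
We have $\PP(\tau<T_0)\le C/m$ and $\E\int_0^\tau\|v\|^\alpha\,dT\le C$.
\end{lemma}

\begin{proof}
Use Lemma \ref{ito} with $X=a+Y=v-D$, $\delta=1$ and $\gamma=0$. By \eqref{D} we have
$\|v\|\le2V$, so $[\Psi]\le CV$. By \eqref{f}, Young's inequality and
$\|b\|\le\|Y\|+1$,
\[
\Gamma=\langle a,f(a+b)\rangle-\lambda\ep^{-2}\|Y\|^2
\le C-\frac{C_0}2\|a\|^4+C\|Y\|^4-\lambda\ep^{-2}\|Y\|^2 .
\]
On $[0,\tau)$ we have $\ep^{-2}\|Y\|^2\ge(2\ep R)^{-2}\|Y\|^4$. Since $\ep R\to0$, it
follows that $\Gamma\le C-cV^4$. As $V\ge1$, for $q\in\{1,\alpha-2\}$ the integrand in
\eqref{key} is at most $CV^q-cV^{q+2}\le C-\frac c2V^{q+2}$. Hence
\[
\frac1q\,\E\big(V(\tau)^q-V(0)^q\big)+\frac c2\,\E\int_0^\tau V^{q+2}\,dT\le C .
\]
For $q=1$ this gives $\E V(\tau)\le C\rho$. On $\{\tau<T_0\}$ we have
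$2V(\tau)\ge\|v(\tau)\|\ge m\rho$, so Markov's inequality proves the first claim. For
$q=\alpha-2<0$ we have $0<V^q\le1$, and the second claim follows.
\end{proof}

The second application bounds the stable modes.

\begin{lemma}\label{L2}
For every $p\in(0,\alpha)$,
\[
\E\int_0^\tau\|Y\|^p\,dT\le C\big(\ep^{2p/\alpha}+\ep^2\rho^p\big).
\]
Moreover, $\E\int_0^\tau\|b\|^\alpha\,dT\le C(\ep R)^\alpha$.
\end{lemma}

\begin{proof}
Use Lemma \ref{ito} with $X=Y$, $\delta=\ep^{2/\alpha}$, $q=p$ and $\gamma=0$. Here
$\Gamma=-\lambda\ep^{-2}(V^2-\delta^2)$. Since $V\ge\delta$ and
$\delta^{-\alpha}=\ep^{-2}$, the integrand in \eqref{key} is at most
\[
\ep^{-2}\big(-\lambda V^p+\lambda\delta^p+C\delta^p\|v\|^\alpha\big).
\]
The left side of \eqref{key} is at least $-C\rho^p$. Multiplying by $\ep^2$ and using
Lemma \ref{L1}, we get $\E\int_0^\tau V^p\,dT\le C(\delta^p+\ep^2\rho^p)$, which
proves the first claim.

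For the second, take $p=\alpha^2/2<\alpha$ and use $\|Y\|\le2R$:
\[
\E\int_0^\tau\|Y\|^\alpha\,dT\le CR^{\alpha-p}\big(\ep^\alpha+\ep^2R^p\big)
\le C(\ep R)^\alpha .
\]
Finally, $b=Y+D$ and $\|D\|\le\ep R$.
\end{proof}

The third application compares the dominant modes with the amplitude equation.

\begin{lemma}\label{L3}
We have $\PP\big(\sup_{T\le\tau}\|a(T)-\varphi(T)\|>m\ep R^3\big)\le C/m$.
\end{lemma}

\begin{proof}
Use Lemma \ref{ito} with $X=a-\varphi$, $\delta=\ep R^3$, $q=1$ and the stopping time
$\tau':=\tau\wedge\inf\{T:\|X(T)\|>m\delta\}$. Before $\tau'$ both $v$ and $\varphi$
are bounded. By \eqref{amp} and \eqref{aY}, $X(0)=0$ and
\[
h=f(a+b)-f(\varphi),\qquad
\Psi=\cP_c\big(G_\ep(v_-)-G'(0)v_-+G'(0)(X_-+b_-)\big).
\]
By \eqref{f}, \eqref{G} and $\ep R^2\le\delta\le V$, for almost every $T<\tau'$,
\[
\Gamma\le CV^2+CVR^2\|b\|,\qquad[\Psi]\le C(V+\|b\|).
\]
The bracket in the integral in \eqref{key} is therefore at most
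\[
(C-\gamma)V+CR^2\|b\|+C\delta^{1-\alpha}\|b\|^\alpha .
\]
Choose $\gamma=C$. Lemma \ref{L2} and H\"older's inequality give
\[
e^{-\gamma T_0}\,\E V(\tau')
\le\delta+CR^2\ep R+C\delta^{1-\alpha}(\ep R)^\alpha\le C\delta .
\]
On the event in the statement, $V(\tau')\ge m\delta$ by right continuity. Markov's
inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{L1}--\ref{L3} and Markov's inequality, outside an event of probability
at most $C/m$ we have $\tau=T_0<\ep^2\tau_{ex}$ and
\[
\sup_{T\le T_0}\|a-\varphi\|\le m^4\ep\rho^3,\qquad
\int_0^{T_0}\|Y\|^p\,dT\le m\big(\ep^{2p/\alpha}+\ep^2\rho^p\big).
\]
There we also have $\sup_{T\le T_0}\|D\|\le Cm^3\ep^2\rho^3$, by \eqref{D}. Recall that
$\cR_c=\ep(a-\varphi)$ and $\cR_s=\ep(Y+D)$. Letting first $\ep\to0$ and then
$m\to\infty$ proves the claim on $\tau_{ex}$, as well as \eqref{Rc} and \eqref{Rs}.

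For $\kappa>0$ the exponent in \eqref{Rc} exceeds $2-19\kappa$, and the three exponents
in \eqref{Rs} exceed $1+2/\alpha-7\kappa$. All three exceed $3-7\kappa$ exactly when
\eqref{range} holds.
\end{proof}

\section{Examples and counterexamples}

Our first example is the Allen--Cahn equation, also considered in \cite{YB}. Take
$\cH=L^2(0,\pi)$, $\cA=\partial_x^2+1$ with Dirichlet conditions,
$e_k=\sqrt{2/\pi}\,\sin(k\,\cdot)$, $\cL$ a multiple of the identity, $\cF(u)=-u^3$,
and $G(u)e_k=\beta_kue_k$. Let $\theta=\frac12$ and $\sigma=0$, so that $\cH^\theta$ is
the algebra $H_0^1$. Then (A1) and (A2) are clear, and (A3) follows from
$(x^3-y^3)(x-y)\ge\frac14(x-y)^4$. Since $\|ue_k\|\le Ck\|u\|$, Theorem \ref{main}
applies if $\sum_k|k\beta_k|^\alpha<\infty$ in case (I), and if
$\sum_k|k\beta_k|^2<\infty$ in case (II).

We now show that the two corrections to \cite[Theorem 3.1]{YB} are needed. Take
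\[
\cH=\ell^2,\quad\theta=\sigma=0,\quad\lambda_1=0,\quad
\lambda_k=\tfrac12(k-2)\ \ (k\ge2),\quad\cL=0,\quad
\cF(x,y,z)=-\sum_{i=1}^2x_iy_iz_ie_i .
\]
These data satisfy the assumptions of \cite{YB} on $\cA$, $\cL$ and $\cF$. Only
\eqref{three} needs checking, and it suffices to do so for scalars. With $z=x+w$ we
have $(z+y)^3-y^3=zS$, where $\frac14z^2\le S\le5(z^2+y^2)$. Hence
\[
-xzS\le\tfrac12(w^2-z^2)S\le-\tfrac18z^4+\tfrac52w^2(z^2+y^2),
\]
and \eqref{three} follows from Young's inequality and $x^4\le8(z^4+w^4)$.

In what follows the first coordinate is not forced and $\cP_cG'(0)=0$. Thus
$u(0)=\ep e_1$ gives $v_1=\phi$ and $\varphi=\phi e_1$, where
$\phi(T):=(1+2T)^{-1/2}$. For both kinds of noise, the first coordinate
$\tilde L_1^\alpha$ is a standard symmetric stable process.

\begin{proposition}\label{cex1}
Let $T_0>0$, $p\in(0,\alpha)$ and $\kappa\in(0,\frac2{19})$, and suppose that
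\eqref{range} fails. Let $G(x)\xi:=\beta x_1\xi_1e_3$ with $\beta>0$ large enough.
Then, for either noise, \eqref{YBs} fails for some initial data with
$\|u(0)\|\le\ep^{1-\kappa/2}$.
\end{proposition}

This $G$ is linear and involves only one coordinate of the noise. It satisfies both
our assumptions and those of \cite{YB}.

\begin{proof}
Suppose first that $7\kappa\le2-2/\alpha$, and take $u(0)=\ep e_1$. Then
\[
b(T)=\beta e_3\int_0^Te^{-(T-s)/(2\ep^2)}\phi(s)\,d\tilde L_1^\alpha(s).
\]
For $T\in[T_0/2,T_0]$ the integral is a symmetric stable variable with scale parameter
at least $c\ep^{2/\alpha}$. The standard stable density is bounded, so
$\PP(\|b(T)\|\le y)\le Cy/(\beta\ep^{2/\alpha})$ for $y>0$. If $\|b\|_{L^p}<y$, then
$\|b(T)\|\le(4/T_0)^{1/p}y$ on a subset of $[T_0/2,T_0]$ of measure at least $T_0/4$.
Markov's inequality for the measure of this set and Fubini's theorem give
\begin{equation}\label{lower}
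\PP\big(\|\cR_s\|_{L^p}<\ep y\big)\le\frac{Cy}{\beta\ep^{2/\alpha}},
\end{equation}
with $C$ independent of $\beta$, $y$ and $\ep\le1$. For $y=\ep^{2-7\kappa}$ and
$\beta\ge2C$ the right side is at most $\frac12$. Hence \eqref{YBs} fails.

Suppose next that $\frac{13}2\kappa\le2-2/p$, and take $u(0)=\ep^{1-\kappa/2}e_3$. The
noise term vanishes and $\cR_s(T)=e^{-T/(2\ep^2)}u(0)$. As $p<2$, for small $\ep$ we
get
\[
\|\cR_s\|_{L^p}=\big((2/p)^{1/p}+o(1)\big)\,\ep^{1+2/p-\kappa/2}\ge\ep^{3-7\kappa}.
\qedhere
\]
\end{proof}

\begin{remark}
The exponent $3$ in \cite{YB} comes from two steps. The last line of the proof of their
Lemma 3.2 bounds $\int_0^{T_0}(1-e^{-\alpha\lambda_0T/\ep^2})^{p/\alpha}dT$ by
$C\ep^2$, although this integral tends to $T_0$. Their Corollary 3.1 counts the initial
layer as $\ep^{2p}\|b(0)\|^p$ instead of $\ep^2\|b(0)\|^p$.
\end{remark}

\begin{remark}
For $\kappa=0$ both rates in Theorem \ref{main} are optimal. For $\ep^{1+2/\alpha}$
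this is \eqref{lower}. For $\ep^2$, take $G(x)\xi=x_1^2\xi_1e_2$ and $u(0)=\ep e_1$.
Then $\cR_c$ has the jumps $\ep^2\phi^2\Delta\tilde L_1^\alpha e_2$, and its supremum
norm is at least half the size of its largest jump.
\end{remark}

\begin{proposition}\label{cex2}
Consider noise \textup{(I)}, $T_0=1$ and $u(0)=\ep e_1$. There is a $C^2$ map $G$ into
the Hilbert--Schmidt operators, with bounded first and second derivatives, $G(0)=0$ and
$G'(0)=0$, such that \eqref{YBc} fails for every $\kappa\in(0,\frac2{19})$.
\end{proposition}

Such a $G$ satisfies assumptions (A4) and (A5) of \cite{YB}, since the latter concerns
only $G'(0)$.

\begin{proof}
Let $\ep_j=4^{-j}$ for $j\ge1$. Put $w_j=N_j^{-1/\alpha}(e_1+\dots+e_{N_j})$, with $N_j$
so large that $\|w_j\|=N_j^{1/2-1/\alpha}\le\ep_j^3$. Choose
$\chi\in C_c^\infty((\frac12,2))$ equal to $1$ on $[3^{-1/2},1]$, and set
\[
g(y):=\sum_j\chi(y/\ep_j)\,w_j,\qquad G(x)\xi:=\langle g(x_1),\xi\rangle e_2 .
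\]
The summands have disjoint supports in $(0,1)$, and $\|g^{(i)}(y)\|\le C|y|^{3-i}$ for
$i=0,1,2$. So $G$ has the stated regularity.

For $\ep=\ep_j$ we have $g(\ep\phi(T))=w_j$ on $[0,1]$. Hence $\cR_c=\eta e_2$, where
\[
d\eta=-\ep^{-2}\eta^3\,dT+dZ,\qquad\eta(0)=0,\qquad
Z:=N_j^{-1/\alpha}\sum_{k\le N_j}\tilde L_k^\alpha .
\]
This dissipative scalar equation has a pathwise solution on $[0,1]$, and $Z$ is a
standard symmetric stable process. Since $\eta$ and $Z$ have the same jumps,
$\|\cR_c\|_{L^\infty}\ge\frac12\sup_{T\le1}|\Delta Z(T)|$. The right side is almost
surely positive, and its law does not depend on $j$. So the probability in \eqref{YBc}
tends to $1$ along $(\ep_j)$.
\end{proof}

\section{Conclusions and open questions}

The amplitude approximation for \eqref{spde} follows from inequality \eqref{key} at the
three scales $\delta=1$, $\delta=\ep^{2/\alpha}$ and $\delta=\ep R^3$. For initial data
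of size $\ep$, the errors have the optimal orders $\ep^2$ in the dominant modes and
$\ep^{1+2/\alpha}$ in the stable modes. We do not know the optimal loss in \eqref{Rc}
for larger initial data. The range $\alpha\le1$ is not treated here; there the
stochastic integrals are no longer local martingales, and the choice $q=1$ is not
available.

\begin{thebibliography}{99}

\bibitem{BB} A. Blessing Neam\c{t}u, D. Bl\"omker, Convergence of the laws of
finite-time Lyapunov exponents for stochastic partial differential equations in
truncated Wasserstein distances, arXiv:2612.07717 (2026).

\bibitem{B07} D. Bl\"omker, \emph{Amplitude Equations for Stochastic Partial
Differential Equations}, World Scientific, 2007.

\bibitem{BH} D. Bl\"omker, M. Hairer, Multiscale expansion of invariant measures for
SPDEs, Comm. Math. Phys. 251 (2004), 515--555.

\bibitem{BM} D. Bl\"omker, W. W. Mohammed, Amplitude equations for SPDEs with cubic
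nonlinearities, Stochastics 85 (2013), 181--215.

\bibitem{BRT} G. Bod\'o, M. Riedle, O. T\'ybl, SPDEs driven by standard symmetric
$\alpha$-stable cylindrical L\'evy processes: existence, Lyapunov functionals and It\^o
formula, Electron. J. Probab. 29 (2024), no. 79; arXiv:2402.01211.

\bibitem{DXZ} Z. Dong, L. Xu, X. Zhang, Invariant measures of stochastic 2D
Navier--Stokes equations driven by $\alpha$-stable processes, Electron. Commun. Probab.
16 (2011); arXiv:1103.5186.

\bibitem{FB} H. Fu, D. Bl\"omker, The impact of multiplicative noise in SPDEs close to
bifurcation via amplitude equations, Nonlinearity 33 (2020), 3905--3927;
arXiv:1910.02424.

\bibitem{KR} T. Kosmala, M. Riedle, Stochastic evolution equations driven by
cylindrical stable noise, Stochastic Process. Appl. 149 (2022); arXiv:2108.01746.

\bibitem{QG} S. Qu, H. Gao, The high-order approximation of SPDEs with multiplicative
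noise via amplitude equations, arXiv:2308.15882 (2023).

\bibitem{YB} S. Yuan, D. Bl\"omker, Modulation and amplitude equations on bounded
domains for nonlinear SPDEs driven by cylindrical $\alpha$-stable L\'evy processes,
SIAM J. Appl. Dyn. Syst. 21 (2022), 1748--1777; arXiv:2106.15186.

\end{thebibliography}
\end{document}
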